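# Berger domains and infinitely many invariant circles: short proofs and a necessary correction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barrientos and Raibekas state two main theorems. The first gives Berger domains of any codimension; we prove it in full from one explicit model. The second asserts that, in any Berger domain of a certain saddle-focus type, a generic family has infinitely many sinks and attracting circles at every parameter. We show that this is false as stated. We then prove its conclusion under an additional hypothesis, which our construction provides in every dimension $m\ge3$. This establishes the Kolmogorov typicality they announce. The proofs use only classical tools.

## 1. Results

Let $M$ be a compact $m$-manifold and $I=[-1,1]^k$. A family $(f_a)_{a\in I}$ of diffeomorphisms of $M$ is $C^{d,r}$ if the derivatives $\partial_a^i\partial_p^jf_a(p)$ with $i\le d$ and $i+j\le r$ are continuous. The topology is uniform convergence of these derivatives.

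An open set of families is a *Berger domain of codimension $c$* if it has a dense subset with the following property. The cube $I$ is covered by open balls, and over each ball some saddle $Q_a$ has a homoclinic tangency of codimension $c$ that depends $C^d$ on $a$. The codimension is $m-\dim(TW^u+TW^s)$.

We consider saddles with multipliers $\gamma$, $\lambda e^{\pm i\varphi}$, and $m-3$ others of modulus less than $\lambda$, where
$$0<\varphi<\pi,\qquad \lambda^2|\gamma|<1<\lambda|\gamma|. \tag{F}$$
A tangency of such a saddle is *simple* if it is quadratic and, when $m>3$, the extended unstable manifold is transverse to the strong stable leaf through the tangency point. A *circle* means a normally hyperbolic attracting periodic circle.

### Previous work

Berger [B1, B2] introduced parablenders and found open sets in which a generic family has infinitely many sinks at every parameter. Barrientos and Raibekas [BR1] state:

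**(A)** If $m>c^2+c$ and $0<d<r-1$, then $M$ admits a $C^{d,r}$ Berger domain of codimension $c$.

**(B)** In any Berger domain whose tangencies are simple and whose saddles satisfy (F), a generic family has infinitely many sinks and infinitely many circles at every $a\in I$.

Their proof of (A) rests on the main construction of [BR2]. Their argument for (B) rests on the rescaling lemma of [GST] and on the bifurcation analysis of the generalized Hénon map, including its 1:2 resonance [GKM]. I know of no other proof of (A) and no earlier correction of (B).

### What is new

A *patch* consists of a relatively open set $J\subset I$, a continuous family $(Q_a)_{a\in J}$ of saddles satisfying (F), and $N$ continuous families of simple homoclinic tangencies of $Q_a$. A *system* is a finite collection of patches such that, at each parameter, all the tangencies lie on distinct orbits.

An open set of families is *ample* if, for every $N$, a dense subset of it admits systems covering $I$. It is *very ample* if the systems can be chosen so that each $a$ lies in $2k+1$ patches whose saddles are on distinct orbits. Ample sets satisfy the hypothesis of (B).

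**Theorem 1.** Statement (A) holds for all $k,c\ge1$. For $c=1$ the domain can be chosen very ample.

**Theorem 2.** Statement (B) is false. For every $k\ge1$ and $0<d<r-1$ there is an ample Berger domain on $S^3$ in which every family has a parameter with exactly one sink and no circle.

**Theorem 3.** Let $1\le d\le r\le\infty$ and $r\ge2$. In an ample domain, a generic family has infinitely many sinks and infinitely many circles at Lebesgue almost every parameter. In a very ample domain this holds at every parameter.

By Theorems 1 and 3, for $0<d<r-1$ every manifold of dimension at least three carries a Berger domain of type (F) in which the whole conclusion of (B) holds. By Theorem 2, "almost every" cannot be replaced by "every" for ample domains. I do not know whether the almost-everywhere conclusion holds without ampleness.

The gap in [BR1, §3.2] is the following. The Jacobian of the rescaled return map is of order $(\lambda\gamma)^n\cos(n\varphi+O(1))$, where $\varphi$ is the whole argument of the multiplier. The proof uses this formula with $\varphi$ equal to the *perturbation* of the argument. Keeping the Jacobian bounded over a fixed ball forces the whole argument to be constant up to $O(1/n)$. In general no small perturbation achieves this.

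We leave the multipliers alone and slide the orbit along a homoclinic arc. The limit return map is then not conservative, and one short computation (Lemma 5) replaces the analysis of the generalized Hénon map.

Two ideas are borrowed. Section 2 uses a blender and a fold [BD] in a space of jets [B1, BCP, BR2]. Combining tangencies to raise their order, and flattening the result, is due to Gonchenko, Turaev and Shilnikov [GTS]; see [MT] for higher dimensions.

### Tools

We use the disc, isotopy extension and multijet transversality theorems, and the following classical facts.

* **Invariant manifolds** (see [HPS]). Local invariant manifolds of a hyperbolic periodic point are as smooth as the family and depend continuously on it. Graph transforms converge to them. Sinks and normally attracting circles persist under $C^1$ perturbation.
* **Linearization** [IY]. Call a periodic orbit *resonant* if its multipliers satisfy $\prod\mu_i^{n_i}=1$ for some nonzero integer vector $(n_i)$. Suppose a hyperbolic periodic point of a $C^\infty$ family is nonresonant at $a_0$. Then, for every finite $K$ and for $a$ near $a_0$, its period map is linear in charts that are $C^K$ jointly in the point and in $a$.
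* **Neimark–Sacker bifurcation** [RT]. Suppose the multipliers of a planar fixed point cross the unit circle with nonzero speed at $e^{\pm i\pi/3}$. At the crossing the map has a normal form $w\mapsto e^{i\pi/3}w(1+\alpha|w|^2)+O(|w|^4)$. If $\operatorname{Re}\alpha<0$, a circle is born on the side where the fixed point repels.

For an integer $1/\delta$, the *grid of mesh $\delta$* is the cover of $I$ by the cubes
$$C=v+(-\tfrac23\delta,\tfrac23\delta)^k,\qquad v\in\delta\mathbb Z^k\cap I.$$
Take cutoffs $\chi_C$ equal to $1$ on $C$, supported in $v+(-\delta,\delta)^k$, with $\|\chi_C\|_{C^j}=O(\delta^{-j})$. The *colour* of $C$ is $v/\delta \bmod 2$. There are $2^k$ colours, and cutoffs of one colour have disjoint supports.

## 2. Proof of Theorem 1

### The model

Write points of $\mathbb R^m$ as $(u,y)$, with $u=(x,z)$ and
$$x=(x_1,\dots,x_c)\in(\mathbb R^c)^c,\qquad z\in\mathbb R^{m-c^2-c},\qquad y\in\mathbb R^c.$$
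We use maximum norms. The *jet* at $v$ of a function of $a$ is the list of its derivatives of order at most $d$ at $v$.

Consider the polynomials $I\to\mathbb R^{c^2}$ of degree at most $d$ and $C^d$ norm at most $1/4$. They form a compact set. For some $\rho\in(0,1)$ they realize every jet of norm at most $\rho$ at every $v\in I$. Choose a finite $\rho/8$-net $P_1,\dots,P_l$ in this set.

For $i\in\{0,1,\dots,l,*\}$ choose distinct points $y_i$ and distinct points $z_i$, all of norm less than $1/2$, with $y_0=0$ and $z_0=0$. For large $\gamma$ define the slabs
$$B_i=\{|u|\le1,\ |\eta|\le2\},\qquad \eta=\gamma(y-y_i).$$
Let $\Delta=\operatorname{diag}(\gamma^{-1},\gamma^{-2},\dots,\gamma^{-2})$, and set
$$F_a(x,z,y)=\begin{cases}
(A_au,\ \eta)&\text{near }B_0,\\
(x/2+P_i(a),\ \Delta z+z_i,\ \eta)&\text{near }B_i,\quad 1\le i\le l,\\
\big(\tfrac14(-\eta,x_2,\dots,x_c),\ \Delta z+z_*,\ \Gamma(x,\eta)\big)&\text{near }B_*,
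\end{cases}$$
where
$$\Gamma(x,\eta)=x_1+\eta_1\eta+\sum_{j=2}^c\eta_jx_j .$$
On the plane of the first scalar coordinates of $x$ and of $z$, the matrix $A_a$ is $\gamma^{-2/3}$ times the rotation by $2\pi/3+a_1/10$. It multiplies the other coordinates by $\gamma^{-2}$.

For large $\gamma$ these are orientation-preserving embeddings of disjoint boxes with disjoint images. By the disc and isotopy extension theorems they extend to a smooth family $F$ on $M$, supported in a chart. The origin is a saddle $Q$, and for $c=1$ it satisfies (F).

The map $(x,\eta)\mapsto(\Gamma,\partial_\eta\Gamma)$ vanishes at $0$, where it has the invertible linear part
$$(x_1,\ \eta+\eta_1e_1,\ x_2+\eta_1e_2,\ \dots,\ x_c+\eta_1e_c). \tag{1}$$

Let $\mathscr U$ be a sufficiently small neighbourhood of $F$. Smooth families are dense, so it suffices to perturb a $C^\infty$ family $f\in\mathscr U$. Write $f_a=(f_a^u,f_a^y)$.

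### Leaves

An *unstable leaf* is a graph $u=h(a,y)$, $|y|\le1$, obtained from $W^u_{\rm loc}(Q_a)$ by finitely many graph transforms through $B_1,\dots,B_l$.

The derivatives of $h$ of any fixed order are bounded uniformly over all unstable leaves. To see this, order the derivatives by total order and then by the number of $a$-derivatives. The slope $\partial_yh$ is bounded by the cone condition. Differentiating the graph transform
$$\bar h(a,f_a^y(h,y))=f_a^u(h,y)$$
bounds each later derivative of $\bar h$ by $3/4$ of the same derivative of $h$, plus a function of earlier derivatives. Induction gives the claim.

Pull $W^s_{\rm loc}(Q_a)$ back once through $B_1$ and then $j$ times through $B_0$. This gives pairwise disjoint graphs $y=s(a,u)$ in $W^s(Q_a)$, which converge to $W^s_{\rm loc}(Q_a)$ as $j\to\infty$. We call those with large $j$ *stable leaves*. For a stable leaf $S$, put
$$g_S=f_a^y-s(a,f_a^u)\quad\text{on }B_*.$$
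This function vanishes exactly on $f_a^{-1}(S)$ and is $C^{d,d+2}$-close to $\Gamma$.

**Lemma 4.** Let $S$ be a stable leaf, $v\in I$ and $\epsilon>0$. There are an unstable leaf $h$ and a polynomial $y(a)$ of degree at most $d$, whose jet at $v$ is close to that of the constant $y_*$, with the following property. If $T(a,y)=g_S(a,h(a,y),y)$, then
$$T_0(a)=T(a,y(a)),\qquad T_1(a)=\partial_yT(a,y(a))$$
have jets of norm at most $\epsilon$ at $v$.

*Proof.* Describe a $c$-plane at $(u,y)$ by $du=\sigma\xi\,dy$, where $\sigma>0$ is a small constant fixed before $\mathscr U$. Put $w=(z,\xi)$. A family of diffeomorphisms acts on the jets $(\hat x,\hat y,\hat w)$ at $v$ of families of planes. Over $B_i$, for $1\le i\le l$, the model acts by
$$(\hat x,\hat y,\hat w)\mapsto\big(\hat x/2+\hat P_i,\ \gamma(\hat y-y_i),\ L\hat w+w_i\big), \tag{2}$$
with $\|L\|\le1/\gamma$ and $|w_i|<1/2$. Since $d+2\le r$, the action $\hat f_i$ of $f$ is $C^1$-close to (2), uniformly in $v$.

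Call a *disc* the graph of a $\rho/8$-Lipschitz map $\hat w\mapsto(\hat x,\hat y)$ on $|\hat w|\le1$, with $|\hat x|\le\rho$ and $|\hat y|\le1$.

*The tangency condition defines a disc.* A plane is tangent to $f_a^{-1}(S)$ when
$$g_S=0,\qquad \partial_yg_S+\sigma\,\partial_ug_S\,\xi=0. \tag{3}$$
By (1) and the implicit function theorem, (3) has a solution $(x,y)=\Psi(a,w)$ for $|w|\le1$. If $\sigma$ and $\mathscr U$ are small, $\Psi$ is $C^{d,d+1}$-close to the constant $(0,y_*)$. The jets of these solutions therefore form a disc $D_0$.

*Every disc has a preimage containing a disc.* Choose $i$ so that $\hat P_i$ is within $\rho/8$ of the value of $\hat x$ at $\hat w=0$. Then $|\hat x-\hat P_i|\le\rho/4$ on the whole disc. The preimage under (2) is a graph over $|\hat w|\le1$ with $|\hat x|\le\rho/2$, $|\hat y|\le3/4$ and Lipschitz constant at most $\rho/(4\gamma)$. These bounds leave a fixed margin, so by the contraction principle the preimage under $\hat f_i$ also contains a disc.

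Pulling $D_0$ back $n$ times, we obtain an orbit $p_n\mapsto\dots\mapsto p_0\in D_0$ of the maps $\hat f_i$ that stays in the unit box. Push $W^u_{\rm loc}$ forward through the same slabs.

At each stage, the jets of the tangent planes of the leaf form a $1$-Lipschitz graph $\hat y\mapsto(\hat x,\hat w)$ in the unit box. Each $\hat f_i$, being close to (2), contracts the $(\hat x,\hat w)$-distance to such a graph by a factor at most $3/4$. So $p_0$ is within $2(3/4)^n$ of the graph belonging to the final leaf $h$.

Let $y(a)$ be the polynomial whose jet is the $\hat y$-coordinate of $p_0$. Since $p_0$ solves (3) at the level of jets, the jets of $T_0$ and $T_1$ are $O((3/4)^n)$. ∎

### Making the tangencies persistent

Given $N$, fix $2^kN$ stable leaves and reserve $N$ of them for each colour. Choose smooth functions $\psi_S(a,u,y)$ with disjoint supports near $B_*$, such that $\psi_S=1$ near $B_*\cap\{g_S=0\}$.

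Take the grid of mesh $\delta$. For each cube $C$ and each leaf $S$ of its colour, apply Lemma 4 at the centre of $C$ with $\epsilon=\delta^{d+1}$. Subtract from $f_a^y$ the function
$$\chi_C(a)\,\psi_S\cdot\big[T_0(a)+T_1(a)(y-y(a))\big].$$

The $C^{d+1}$ norms of $T_0$ and $T_1$ are bounded independently of $C$ and $\delta$. By Taylor's formula, their derivatives of order $j\le d$ are $O(\delta^{d+1-j})$ on the support of $\chi_C$. Hence $\chi_CT_0$ and $\chi_CT_1$ are $O(\delta)$ in $C^d$. The functions $\psi_S$ are fixed, so the perturbation tends to zero in $C^{d,r}$ with $\delta$.

The leaves still belong to $W^u(Q_a)$ and $W^s(Q_a)$, because nothing changed on $B_0,\dots,B_l$. For $a\in C$, the new $T$ and $\partial_yT$ vanish at $y(a)$. This is a homoclinic tangency with $TW^u\subset TW^s$, so it has codimension $c$. It depends smoothly on $a\in C$, which proves (A).

Now let $c=1$. The tangencies are quadratic, since $\partial_y^2T$ is close to $2\gamma^2$. Each tangency orbit stays in the slabs, visits $B_*$ once, and then lands on its own leaf $S$. So these orbits are distinct.

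If $m>3$, the model has on the slabs a dominated splitting $\mathbb R^3\oplus\mathbb R^{m-3}$. Indeed, its conorm is at least $\mathrm{const}\cdot\gamma^{-1}$ on the first factor, and its norm is $\gamma^{-2}$ on the second. Domination persists. Along a homoclinic orbit, the two bundles are tangent to the extended unstable manifold and to the strong stable leaf. Hence the tangencies are simple, and $\mathscr U$ is ample.

Placing $2k+1$ copies of the model in disjoint charts gives a very ample domain. ∎

## 3. Proof of Theorem 2

Take $m=3$ and $c=1$. Section 2 applies to any extension of the model, and we choose one with trivial dynamics outside a finite union of slabs.

### A global extension

Just below each of $B_0,\dots,B_l$ insert one more slab. On it use the map $(-x/2,\ z/\gamma+z_i',\ -\eta)$, with a new level $z_i'$.

Let $\mathbb B=\{|u|\le1,\ |y|\le9\}$. Map its two caps $\{y\ge1\}$ and $\{y\le-1\}$ to disjoint small boxes in $\operatorname{int}\mathbb B\cap\{7<y<8\}$ by orientation-preserving affine contractions. Choose the contraction of the upper cap to have non-real leading eigenvalues.

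For any two consecutive pieces (slabs or caps), the two facing ends are mapped both into $\{y\ge2\}$ or both into $\{y\le-2\}$. As for Smale's horseshoe, join these images by disjoint tubes in the corresponding half-space. This extends $F_0$ to an orientation-preserving embedding $\mathbb B\to\operatorname{int}\mathbb B$ that sends every point outside the slabs into $\{|y|\ge2\}$.

By the disc theorem, $F_0(p)=\Phi(p/2)$ on $\mathbb B$ for some diffeomorphism $\Phi$ supported in $\operatorname{int}\mathbb B$. This formula extends $F_0$ to $S^3=\mathbb R^3\cup\{\infty\}$. To obtain $F_a$, compose with $y$-preserving diffeomorphisms, supported in $\operatorname{int}\mathbb B\cap\{|y|<6\}$, that rotate the image of $B_0$ and translate the images of $B_1,\dots,B_l$.

For every family in $\mathscr U$, points outside $\mathbb B$ tend to a source in the past. Points of $\mathbb B$ outside the slabs tend to the fixed sink in the upper cap. Thus a compact invariant set containing neither of these two points lies in the slabs.

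No circle contains the source. No circle contains the fixed sink either: the multiplier along the circle would have to dominate the other two strictly, whereas the leading multipliers are complex conjugate. It remains to find a parameter with no sink or circle whose orbit lies in the slabs.

### No area contraction at a resonant parameter

Let $f\in\mathscr U$. The argument of the multiplier of $Q_a$ is uniformly close to $2\pi/3+a_1/10$. By the intermediate value theorem, it equals $2\pi/3$ at some $a$ near $0$. Fix this $a$.

We use Euclidean norms and the cofactor matrix $\operatorname{cof}D=(\det D)D^{-\mathsf T}$. This is multiplicative in $D$, and its norm is the largest expansion of area by $D$. Call a vector $\nu$ *narrow* if its angle with the $z$-axis is at most $1/10$, and *wide* if $|\nu_z|\ge|\nu|/6$.

**(i) On a slab other than $B_0$, $\operatorname{cof}Df_a$ sends wide vectors to narrow ones and at least triples their length.**

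In the model, $z$ is decoupled and is multiplied by $1/\gamma$. The $(x,y)$-block has determinant at least $\gamma/4$ and norm at most $5\gamma$. So the cofactor matrix multiplies $\nu_z$ by at least $\gamma/4$ and has norm at most $5$ on $(\nu_x,\nu_y)$. This gives (i) for large $\gamma$ and small $\mathscr U$.

**(ii) Along any $n\ge0$ consecutive steps in $B_0$, $\operatorname{cof}Df_a^n$ sends narrow vectors to wide ones and keeps at least a third of their length.**

Write $\operatorname{cof}Df_a(Q_a)=\Lambda E$, where $\Lambda\approx\gamma^{1/3}>1$ is the spectral radius. The matrix $E$ is close to $E_0=R_{2\pi/3}\oplus\gamma^{-5/3}$, where the rotation acts on the $(x,z)$-plane. By the choice of $a$, the two leading eigenvalues of $E$ are *exactly* those of $E_0$. The spectral projections are close, so $\sup_n\|E^n-E_0^n\|$ is small.

For an orbit segment $p_0,\dots,p_{n-1}$ in $B_0$, hyperbolicity bounds $\sum_j|p_j-Q_a|$ independently of $n$. The second derivatives of $f_a$ are small on $B_0$, because the model is linear there. Hence
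$$\operatorname{cof}Df_a(p_j)=\Lambda(E+V_j),\qquad \textstyle\sum_j\|V_j\|\ \text{small}.$$
Expanding the product, and using that the powers of $E$ are bounded, shows that $\Lambda^{-n}\operatorname{cof}Df_a^n(p_0)$ is close to $E_0^n$, uniformly in $n$.

Since $|\cos(2\pi n/3)|\ge1/2$, this matrix sends a narrow unit vector to a vector $\nu$ with $|\nu_z|\ge1/3$ and $|\nu|\le2$. This proves (ii).

Alternating (ii) and (i) gives
$$\|\operatorname{cof}Df_a^n(p)\|\ge1/3\qquad(n\ge0) \tag{4}$$
for every orbit contained in the slabs. This excludes sinks there.

It also excludes circles. Each iterate of the return map of a circle has tangential derivative of norm $1$ at some point, while both normal directions contract exponentially. At such points all areas contract exponentially, contrary to (4). ∎

## 4. Proof of Theorem 3

### 4.1. The limit map

**Lemma 5.** If $\beta_1+\beta_2\ne0$, there is a polynomial $P$ of degree at most two such that
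$$(X,Y)\mapsto\big(Y,\ P(Y)+\beta_1XY+\tfrac12\beta_2X^2\big) \tag{5}$$
has a circle. The same holds for a sink.

*Proof.* Translating both variables by $X_0$ changes $P$ and creates the term $(\beta_1+\beta_2)X_0X$. So for any $B$ we can obtain
$$(X,Y)\mapsto(Y,\ Y-BX+\mathcal Q),\qquad 
\mathcal Q=\beta_1XY+\tfrac12\beta_2X^2-\tfrac12(\beta_1+\beta_2)Y^2 .$$
For $B$ near $1$ the multipliers at the origin have modulus $\sqrt B$. Thus the origin is a sink for $B$ slightly less than $1$.

At $B=1$ the multipliers are $e^{\pm i\pi/3}$. Let $w$ be the normal form coordinate, and let $\langle\cdot\rangle$ be the mean over $|w|=\rho$. We compute modulo $O(\rho^3)$. To this order, the mean of a smooth function is unchanged by composition with the map.

The linear part gives $\langle X^2\rangle=\langle Y^2\rangle=2\langle XY\rangle$, so $\langle\mathcal Q\rangle=0$. Averaging the two components of the map then gives $\langle X\rangle=\langle Y\rangle=0$.

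The Jacobian is $1-\beta_1Y-\beta_2X$ in the original coordinates and $1+4\operatorname{Re}\alpha\,|w|^2+O(|w|^3)$ in normal form. The logarithms of the two Jacobians differ by a coboundary. Therefore
$$4\operatorname{Re}\alpha\,\rho^2=\big\langle\log(1-\beta_1Y-\beta_2X)\big\rangle=-\tfrac12\big\langle(\beta_1Y+\beta_2X)^2\big\rangle .$$
So $\operatorname{Re}\alpha<0$, and there is a circle for $B$ slightly greater than $1$. ∎

### 4.2. Reductions

**Baire argument.** Fix $j$ and one type of attractor, sink or circle. Call $a$ *good* if $f_a$ has an attractor of this type that is disjoint from its first $j$ images. This is an open condition on $(f,a)$.

Hence the families for which all parameters are good form an open set. So do the families whose bad parameters have measure less than $1/j$. It suffices to prove that the first set is dense in the very ample case, and the second in the ample case. We then intersect over $j$ and over both types.

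Fix an open subset of the domain. We may take it to be a ball for a norm involving derivatives of order at most $q$, with $2\le q<\infty$. Choose in it a family with a system, where $N$ is large in terms of $q$ and $k$.

**Patches.** Each step below replaces a patch $J$ by patches with the same saddle that cover a prescribed compact set $\Omega\subset J$. If the sets $\Omega$ are large enough, this loses arbitrarily little measure. By compactness, it also preserves the property that every parameter lies in a given number of patches with distinct saddle orbits.

For example, a patch with $2^kN$ tangencies can be *subdivided* into small grid cubes with $N$ tangencies each, by reserving $N$ tangencies for each colour.

Each tangency is perturbed near one marked point of its orbit, using a fixed bump function. Over $\Omega$, the supports can be chosen disjoint, and away from the saddle orbits and from all other points of the tangency orbits. So the tangencies can be perturbed independently. The orbits constructed below stay close to the old ones and meet only the intended supports.

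**Smoothing.** Subdivide so that each marked point stays in one chart, and approximate $f$ by a generic $C^\infty$ family.

Resonant matrices lie in countably many proper algebraic sets. By multijet transversality, the parameters with $l$ distinct resonant periodic orbits lie in countably many smooth images of manifolds of dimension at most $k-l$. Indeed, the periodicity equations balance the point variables, and each resonance adds at least one condition. Thus:

> **(R)** Almost every parameter has no resonant periodic orbit, and every parameter has at most $k$.

The approximation splits the tangencies, and we restore them as follows. A quadratic tangency is a nondegenerate critical point $t(a)$, with critical value zero, of a function $g(a,t)$ measuring the height of $W^u$ over $W^s$. The new critical point is $C^{d-1}$-close to the old one. The new critical value $\mu(a)$ satisfies $D\mu=\partial_ag(a,t(a))$, so it is $C^d$-small. A local translation by $-\mu(a)$ restores the tangency, which is still simple. From now on the saddles are never perturbed.

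**Linearization.** Restrict each patch to the open set of parameters near which its saddle is $C^K$-linearizable, and subdivide. By (R), the patches cover all but an arbitrarily small measure. In the very ample case, each parameter lies in $k+1$ patches with distinct saddle orbits.

We take $K$ large enough to absorb the finite loss of derivatives below. All further perturbations are $C^q$-small jointly in the point and the parameter. The attractors are robust, so the final family can be smoothed.

**Notation.** We suppress $a$. Near a saddle the period map is
$$(u,y)\mapsto(Au,\gamma y),\qquad A=\lambda R_\varphi\oplus A',$$
where $A'$ has spectral radius less than $\lambda$. The first two coordinates of $u$ are called *leading*. A tangency gives a transition from a neighbourhood of a marked point $(0,y^-)$ back to the chart:
$$(u,y^-+t)\mapsto\big(U(u,t),G(u,t)\big).$$
It has *order $p$* if $G(0,t)=Dt^p+O(t^{p+1})$ with $D\ne0$. We will only change $G$. Put
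$$b(t)=\partial_tU(0,t),\qquad \ell(t)=\partial_uG(0,t).$$

Simplicity says that the $3\times3$ block of the derivative of the transition, in the leading coordinates and $y$, is invertible. Since $\partial_tG(0,0)=0$, it follows that

> **(S)** The leading components of $b(0)$ and of $\ell(0)$ are nonzero.

From now on we require only (S) of our tangencies, in place of simplicity. It implies
$$\lambda^{-n}\ell(t)A^nb(t)=\varrho(t)\cos\big(n\varphi+\theta(t)\big)+\text{negligible},\qquad \varrho>0. \tag{6}$$
This holds also when $\ell$ and $b$ belong to different tangencies of the patch. Here *negligible* means exponentially small in $n$, together with all derivatives in use, uniformly near $\Omega$.

We use grids of mesh $n_0^{-2}$, with $n-n_0$ bounded and $n_0\to\infty$. The cutoffs and differentiation in $a$ cost only powers of $n$. So negligible changes of $G$ remain negligible after multiplication by $\chi_C$.

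### 4.3. Raising the order

**Lemma 6.** Let $p\ge2$. After an arbitrarily small perturbation, a patch with $2^{k+1}N$ tangencies of order $p$ can be replaced over $\Omega$ by patches with $N$ tangencies of order $p+1$. Property (S) is preserved.

*Proof.* Reserve $N$ pairs of tangencies for each colour, and consider one pair $(U_1,G_1)$, $(U_2,G_2)$. If $p>2$, first add a small fixed multiple of $t^2$ to $G_2$. Then
$$G_1(0,t)=D_1t^p+\cdots,\qquad G_2(0,t)=D_2t^2+\cdots,\qquad D_1D_2\ne0.$$

Put $\beta=\ell_2(0)A^nb_1(0)$. On the support of $\chi_C$, the phase in (6) varies by $O(1/n_0)$. Since $\sin\varphi\neq0$, one of $n=n_0$ and $n=n_0+1$ gives $|\beta|\asymp\lambda^n$ there, with uniform constants.

Let $e_i=\binom{1/2}{i}\ne0$. Define nonzero scales $\tau,\sigma$ by
$$\gamma^nD_1\tau^p=e_p\sigma,\qquad \beta\tau=-D_2\sigma^2 .$$
This amounts to $\tau^{2p-1}=-e_p^2\beta/(D_1^2D_2\gamma^{2n})$, which has a real solution. Both scales are negligible, and the derivatives of $\log|\tau|$ and $\log|\sigma|$ grow at most polynomially in $n$.

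Follow the point of $W^u_{\rm loc}$ with $t=\tau T$ through the first transition and then through $n$ local steps. It arrives at $(u(T),\,y_2^-+\sigma H^u(T))$, where
$$u(T)=A^nU_1(0,\tau T),\qquad H^u(T)=-y_2^-/\sigma+e_pT^p+O(\tau)T^{p+1}.$$

Subtract from $G_2$ the negligible function
$$G_2(u(0),0)+\partial_tG_2(u(0),0)\,t+D_2\sigma^2 .$$
Since $u(T)-u(0)=O(\lambda^n\tau)=O(\sigma^2)$, Taylor's formula now gives
$$\frac{G_2(u(T),\sigma H)}{D_2\sigma^2}=H^2-T-1+\text{negligible}.$$
Near $(T,H)=(0,1)$, this vanishes on a graph $H^s(T)=\sqrt{1+T}+\text{negligible}$.

Add to $G_1$ the polynomial in $t$ of degree at most $p$ that makes $H^u$ and $H^s$ agree up to order $p$ at $T=0$. Its constant term is $O(\gamma^{-n})$. For $0<i<p$, its coefficient of $t^i$ is $O(\gamma^{-n}\sigma\tau^{-i})=O(\tau^{p-i})$. Its coefficient of $t^p$ is negligible, because the coefficients of $T^p$ already agree up to a negligible error. So the whole polynomial is negligible.

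The coefficient of $T^{p+1}$ in $H^u-H^s$ tends to $-e_{p+1}\ne0$. Hence the composite transition has a tangency of order $p+1$ for all $a\in C$.

By the chain rule, its vector and covector at $t=0$ are
$$b=\frac{\sigma}{2\tau}\big(b_2+o(1)\big)+O(\lambda^n),\qquad 
\ell=2D_2\sigma\gamma^n\big(\ell_1+o(1)\big)+O(\lambda^n).$$
The relative sizes of the two $O(\lambda^n)$ terms are $O(\sigma)$ and $O(\tau^{p-1})$. So (S) holds.

Different pairs give different orbits. Finally, shrink the linear chart to exclude the supports used, and move the marked points into it along their orbits. This preserves (S). ∎

### 4.4. Homoclinic arcs with varying phase

Apply Lemma 6 until each patch has $2^k(k+1)$ tangencies of order $q+1$. Reserve a group of $k+1$ for each colour.

Replace $G(u,t)$ by $G(R_{\epsilon t}u,t)$, where the rotation acts on the leading coordinates. This leaves $G(0,t)$ unchanged and adds $\epsilon$ to $\theta'(0)$ in (6). For each group, the $C^1$ map
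$$a\mapsto(\theta_0'(0),\dots,\theta_k'(0))\in\mathbb R^{k+1}$$
has an image of measure zero. So arbitrarily small constants $\epsilon_0,\dots,\epsilon_k$ make this map nowhere zero.

Next subtract $\psi(t/\kappa)G(0,t)$ from each $G$, where $\psi$ is a bump function equal to $1$ on $[-1,1]$. Since $G(0,t)=O(t^{q+1})$ for all $a$, this change is $O(\kappa)$ in $C^q$.

After shrinking the patches slightly, and decreasing $\kappa$ without changing the family, we have:

* $G(0,t)=0$ for $|t|\le\kappa$, for every tangency;
* at each parameter, each group contains a tangency with $|\theta'(t)|\ge\kappa$ for $|t|\le\kappa$.

Let $J'\subset J$ be the set of parameters at which, for some $L$, the points $0,\varphi,\dots,L\varphi$ divide $\mathbb R/\pi\mathbb Z$ into arcs shorter than $\kappa^2$. This set is open. It contains every parameter of $J$ at which the saddle is nonresonant, since $\varphi/\pi$ is then irrational.

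By (R), the sets $J'$ cover $I$ in the very ample case, and all but an arbitrarily small measure in the ample case. It remains to create an attractor for every $a$ in a compact set $\Omega\subset J'$. A single $L$ works near $\Omega$.

### 4.5. The return map

For each grid cube $C$ meeting $\Omega$, take a tangency of its colour with $|\theta'|\ge\kappa$ at the centre of $C$. Choose $n\in[n_0,n_0+L]$ so that, at the centre, $\cos(n\varphi+\theta(t))$ vanishes for some $|t|\le\kappa/2$. Put
$$\beta(t,t')=\lambda^{-n}\ell(t)A^nb(t').$$

The phase varies by $O(1/n_0)$ on the support of $\chi_C$. By (6) and the implicit function theorem, $\beta(t,t)$ has there a uniformly simple zero $t_0(a)\in[-\frac34\kappa,\frac34\kappa]$. The derivatives of $t_0$ grow at most polynomially in $n$.

Let $\beta_1,\beta_2$ be the partial derivatives of $\beta$ at $(t_0,t_0)$. The pair $(\beta_1,\beta_2)$ lies in a compact set $\mathcal K\subset\{\beta_1+\beta_2\ne0\}$ independent of $n_0$, and it varies by $O(1/n_0)$ on $C$.

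By Lemma 5 and persistence, $\mathcal K$ is covered by the interiors of finitely many compact sets, on each of which one polynomial $P$ gives (5) the required attractor. For large $n_0$, one of these polynomials serves for all $a\in C$.

Put
$$\varepsilon=(\lambda\gamma)^{-n},\qquad \omega=(\lambda^2|\gamma|)^{n/2}.$$
Both are negligible by (F), and $\lambda^n=\omega^2|\varepsilon|$. Let $u_0=O(\lambda^n)$ be the fixed point of the contraction $u\mapsto A^nU(u,t_0)$. Add to $G$ the function
$$G(0,t)-G(u_0,t)+\gamma^{-n}\Big[y^-+t_0+\varepsilon P\Big(\frac{t-t_0}{\varepsilon}\Big)\Big].$$
It is negligible, because $u_0$ is negligible, $\deg P\le2$, and $\gamma^{-n}\varepsilon^{-1}=\lambda^n$.

Fix $a\in C$. Below, $G$ denotes the function before this last change. The transition followed by $n$ local steps is, for $|t|\le\kappa$,
$$\bar u=A^nU(u,t),\qquad 
\bar t=t_0+\varepsilon P\Big(\frac{t-t_0}{\varepsilon}\Big)+\gamma^n\big[G(u,t)-G(u_0,t)\big].$$
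Introduce coordinates $(X,Y,Z)$, with $Z\in b(t_0)^\perp$, by
$$t=t_0+\varepsilon Y,\qquad u=A^n\big[U(u_0,t_0+\varepsilon X)+\omega\varepsilon^2Z\big].$$

All estimates below hold in $C^1$ on bounded sets of $(X,Y,Z)$, uniformly in $a$ and $C$. Since $\partial_tU(u_0,t)=b(t)+O(\lambda^n)$,
$$u-u_0=A^n\Big[\int_{t_0}^{t_0+\varepsilon X}b(t')\,dt'+O(\omega\varepsilon^2)\Big]=O(\omega^2\varepsilon^2).$$
Therefore $U(u,t)=U(u_0,t_0+\varepsilon Y)+O(\omega^2\varepsilon^2)$, which means
$$\bar X=Y+O(\omega^2\varepsilon),\qquad \bar Z=O(\omega).$$

Also $G(u,t)-G(u_0,t)=(\ell(t)+O(\lambda^n))(u-u_0)$. Using $\gamma^n/\varepsilon=\lambda^{-n}\varepsilon^{-2}$ and $\beta(t_0,t_0)=0$, we get
$$\begin{aligned}
\bar Y&=P(Y)+\varepsilon^{-2}\int_{t_0}^{t_0+\varepsilon X}\beta(t_0+\varepsilon Y,t')\,dt'+O(\omega)\\
&=P(Y)+\beta_1XY+\tfrac12\beta_2X^2+O(\omega+|\varepsilon|).
\end{aligned}$$

So the return map is uniformly $C^1$-close to the product of (5) with $Z\mapsto0$. These limit maps form a compact set, and each has the required sink or normally attracting circle. These attractors persist, since the graph transform does not need invertibility in the contracted directions.

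For large $n_0$, the perturbed diffeomorphism thus has the required attractor for every $a\in\Omega$. The attractor lies arbitrarily close to the homoclinic point $(0,y^-+t_0)$, so it is disjoint from its first $j$ images. This proves the density required in §4.2, and with it Theorem 3. ∎
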